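\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sH}{\mathcal H}
\newcommand{\sI}{\mathcal I}
\newcommand{\sU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\atr}{\alpha_q^{\rm tr}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}

\begin{document}
\title[Transitive codes over arbitrary finite fields]
{Transitive codes near the Singleton bound over arbitrary finite fields}
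\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stichtenoth proved that transitive linear codes over $\F_q$ attain the
Tsfasman-Vladut-Zink bound when $q$ is a square. We prove a bound of the same
shape with no hypothesis on $q$. For every rational rate $R=k/m$ there are
arbitrarily long transitive linear codes over $\F_q$, of rate approaching $R$,
with relative distance at least $1-R-2(m+1)\log_q(4m)$. The gap to the Singleton
bound has order $1/\log q$. This is the order of the Gilbert-Varshamov bound,
and of the Tsfasman-Vladut-Zink bound combined with Serre's estimate for prime
fields. Uniformly in the rate, the gap is at most
$(2+o(1))\sqrt{\ln\ln q/\ln q}$. The codes are random left ideals in metacyclic
group algebras. The main tool is a general position theorem for coordinate
subspaces of these algebras.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

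All codes in this paper are linear over the finite field $\F_q$. For a code $C$
of length $N(C)$ we write $R(C)$ for its {\it information rate} and $\delta(C)$
for its {\it relative minimum distance}. Let $\alpha_q(\delta)$ be the supremum
of all $R$ for which there is a sequence of codes $C_j$ with
\begin{equation}\label{seq}
N(C_j)\to\infty,\qquad \liminf R(C_j)\ge R,\qquad \liminf\delta(C_j)\ge\delta .
\end{equation}
The Singleton bound says that $\alpha_q(\delta)\le 1-\delta$. We call
$1-R-\delta$ the {\it defect} of the pair $(\delta,R)$. Two lower bounds are
classical.

\begin{proposition}[see {[T-V]}]\label{classical}
Let $H_q$ be the $q$-ary entropy function and let $A(q)$ be Ihara's constant.
For $0<\delta<1-q^{-1}$ one has
\begin{enumerate}
\item[i)] $\alpha_q(\delta)\ge 1-H_q(\delta)$ \ {\rm(Gilbert-Varshamov)};
\item[ii)] $\alpha_q(\delta)\ge 1-\delta-A(q)^{-1}$ \ {\rm(Tsfasman-Vladut-Zink)}.
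\end{enumerate}
\end{proposition}

For fixed $\delta$, the defect in i) has order $1/\log q$. The defect in ii) is
$1/(\sqrt q-1)$ if $q$ is a square. For prime $q$, Serre's estimate
$A(q)\ge c\log q$ (see [Se]) gives the order $1/\log q$ again, and we know of no
published estimate of larger order for $A(q)$.

It is not known whether cyclic codes are asymptotically good. This led
Stichtenoth [St] to study the following larger class.

\begin{definition}
A code is {\it transitive} if the coordinate permutations that preserve it act
transitively on its coordinates. We define $\atr(\delta)$ in the same way as
$\alpha_q(\delta)$, allowing only transitive codes in \eqref{seq}.
\end{definition}

\begin{proposition}[{[St, Theorem 1.5]}]\label{sti}
If $q$ is a square, then $\atr(\delta)\ge 1-\delta-1/(\sqrt q-1)$.
\end{proposition}

The proof in [St] uses a Galois tower of function fields. Galois towers with
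large limit now exist over all non-prime fields, see [B-B-G-S]. Codes with a
weaker, block-transitive symmetry are obtained from towers in [C-P-T].

Much less is known over prime fields. Left ideals of group algebras are
transitive codes, and they are asymptotically good by Bazzi and Mitter [B-M] for
$q=2$ and by Borello and Willems [B-W] in general; see also [B-M-S] for
metacyclic groups. Fan and Lin [F-L] obtain dihedral codes of rate $1/2$ whenever
$H_q(\delta)<1/4$. Subfield subcodes of Stichtenoth's codes over $\F_{q^2}$ give
$\atr(\delta)\ge1-2\delta-2/(q-1)$. In none of these bounds does the defect tend
to zero as $q\to\infty$.

Our main result holds over every finite field.

\begin{theorem}\label{main}
Let $q$ be any prime power and let $0<k<m$ be integers. Put
$$
R=\frac km\qquad\mbox{and}\qquad \delta=1-R-\frac{2(m+1)\log(4m)}{\log q}.
$$
Then there is a sequence $(C_j)_{j\ge0}$ of linear codes over $\F_q$ such that:
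\begin{enumerate}
\item[a)] Each $C_j$ is transitive. More precisely, it is a left ideal in the
group algebra of a metacyclic group having a cyclic normal subgroup of index $m$.
\item[b)] $N(C_j)\to\infty$.
\item[c)] $\liminf R(C_j)\ge R$, and $\delta(C_j)>\delta$ for all $j$.
\end{enumerate}
\end{theorem}

Thus at every rational rate the defect is $O(1/\log q)$; at rate $1/2$ it is
$18/\log_2q$. Over prime fields this is the order that Proposition
\ref{classical} and Serre's estimate give for codes without any symmetry.
Letting $m$ grow with $q$, we obtain a bound for all $\delta$ at once.

\begin{theorem}\label{uniform}
For every prime power $q$, every $\delta\in[0,1]$ and every integer $m\ge2$,
$$
\atr(\delta)\ge 1-\delta-\frac1m-\frac{2(m+1)\log(4m)}{\log q}.
$$
Consequently, as $q\to\infty$ through all prime powers, uniformly in $\delta$,
$$
1-\delta\ \ge\ \atr(\delta)\ \ge\ 1-\delta-(2+o(1))\sqrt{\frac{\ln\ln q}{\ln q}} .
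$$
\end{theorem}

These are results for large fields. They do not reach the constant of the
Gilbert-Varshamov bound. For squares $q$ their parameters are weaker than those
of Proposition \ref{sti}, and the gain there is only that the group is close to
cyclic.

No function fields occur in the proofs. To state the tool that replaces them, we
fix some notation for the rest of the paper.
\begin{enumerate}
\item[-] We put $h=m-k$. We fix a prime $\ell\equiv1\bmod m$ that does not divide
$q$, and a primitive $m$-th root of unity $\mu$ in the ring $\Z_\ell$ of
$\ell$-adic integers. The powers $1,\mu,\ldots,\mu^{m-1}$ are distinct modulo
$\ell$.
\item[-] The letter $n$ always denotes a power of $\ell$, and
$$
G=\langle a,b\mid a^n=b^m=1,\ bab^{-1}=a^\mu\rangle,\qquad N=|G|=mn .
$$
\item[-] $K$ is an algebraic closure of $\F_q$ and $\Lambda=K[G]$. For
$S\subseteq G$, the span of $S$ in $\Lambda$ is denoted by $K^S$.
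\item[-] $f\in K[b]$ is the value at $b$ of a fixed divisor of $x^m-1$ of degree
$k$. Thus $\dim\Lambda f=hn$.
\item[-] For real $x$, we put $x^+=\max(x,0)$, and $\|x\|$ is the distance from
$x$ to $\Z$.
\end{enumerate}

\begin{theorem}\label{tool}
Let $\eps>0$, and let $n$ be sufficiently large. For every $S\subseteq G$, of
density $\sigma=|S|/N$, there is an element $H\in\Lambda f$ such that
\begin{multline}\label{tooleq}
\dim\{X\in K^S\cap J'\mid XH\in J\}\\
\le\min(\sigma,h/m)\dim J+(\sigma-h/m)^+\dim J'+\eps n
\end{multline}
for all right ideals $J,J'$ of $\Lambda$.
\end{theorem}

Section 2 contains the proof of Theorem \ref{tool}. In Section 3 we apply it to
tangent spaces, in order to bound the dimension of varieties of words with small
support. In Section 4 we deduce Theorems \ref{main} and \ref{uniform}.

\section{General Position in Metacyclic Group Algebras}

We will build $H$ one term at a time. Throughout, the kernel and the image of
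$X\mapsto XH$ will almost split along intervals of $\Z/n\Z$. This allows us to
raise the rank by a fixed proportion of $n$ with each new term.

An element $X\in\Lambda^c$ is a row vector with components
$\sum_{t,j}X_{i,j}(t)\,a^tb^j$, for $1\le i\le c$. We view it as a family of $cm$
functions $X_{i,j}$ on $\Z/n\Z$, and we use the standard bilinear form
$\langle X,Y\rangle=\sum X_{i,j}(t)Y_{i,j}(t)$. For $I\subseteq\Z/n\Z$, let
$\pi_I$ multiply all these functions by the indicator function of $I$, and let
$\bar I$ be the complement of $I$. For a subspace $P\subseteq\Lambda^c$ put
$P_I=P\cap\pi_I\Lambda^c$.

\begin{definition}
For a subspace $P\subseteq\Lambda^c$ and a $K$-linear map
$T:\Lambda^c\to\Lambda^{c'}$ we set
$$
\lambda(P,I)=\dim P-\dim P_I-\dim P_{\bar I},\qquad
\lambda(T,I)=\rank(T\pi_I-\pi_IT).
$$
Let $v$ be a unit of $\Z/n\Z$. A set $I$ is a {\it $v$-interval} if $vI$ is an
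interval, that is, a set of cyclically consecutive residues. The {\it width}
$w_v$ of $P$ or of $T$ is the maximum of $\lambda(\,\cdot\,,I)/n$ over all
$v$-intervals $I$.
\end{definition}

The number $\lambda(P,I)$ is the connectivity function of matroid theory. It
equals the codimension of $\{X\in P\mid\pi_IX\in P\}$ in $P$.

\begin{lemma}\label{width}
The width has the following properties.
\begin{enumerate}
\item[a)] $w_v(K^S)=0$, \ $w_v(P^{\oplus c})=c\,w_v(P)$ and $w_v(P^\perp)=w_v(P)$.
\item[b)] The spaces $TP$ and $P\cap\ker T$ have width at most $w_v(P)+w_v(T)$.
The width of a sum or a composite of two maps is at most the sum of their widths.
\item[c)] If $d$ is a positive integer prime to $\ell$, then $w_{dv}\le d\,w_v$,
both for subspaces and for maps.
\item[d)] If $I_1,\ldots,I_s$ is a partition of $\Z/n\Z$ into $v$-intervals, then
$\sum_x\dim P_{I_x}\ge\dim P-sn\,w_v(P)$.
\item[e)] Right multiplication by $a^ub^i$ on $\Lambda$ has width at most
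$2\sum_{j=0}^{m-1}\|v\mu^ju/n\|$. Right multiplication by an element of $K[b]$
commutes with every $\pi_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) The first two statements are clear. The space $(P^\perp)_I$ is the orthogonal
complement of $\pi_IP$ in $\pi_I\Lambda^c$, and
$\dim\pi_IP=\dim P-\dim P_{\bar I}$. Adding the resulting formulas for $I$ and
$\bar I$ gives $\lambda(P^\perp,I)=\lambda(P,I)$.

b) The $X\in P$ with $\pi_IX\in P$ and $T\pi_IX=\pi_ITX$ form a subspace $P'$ of
codimension at most $\lambda(P,I)+\lambda(T,I)$. Now $\pi_I$ maps $TP'$ into $TP$
and $P'\cap\ker T$ into $P\cap\ker T$. The statement on maps follows from the
subadditivity of rank.

c) A $dv$-interval is a disjoint union of at most $d$ $v$-intervals, and
$\lambda(\,\cdot\,,I)$ is subadditive on disjoint unions.

d) We have
$\dim P\le\sum_x\dim\pi_{I_x}P=\sum_x(\dim P_{I_x}+\lambda(P,I_x))$.

e) We have $a^tb^j\cdot a^ub^i=a^{t+\mu^ju}b^{j+i}$. So the commutator with
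$\pi_I$ kills $a^tb^j$ unless exactly one of $t$ and $t+\mu^ju$ lies in $I$. For
a $v$-interval $I$ and fixed $j$, this happens for at most $2n\|v\mu^ju/n\|$
values of $t$. For $u=0$ it never happens, whatever $I$ is.
\end{proof}

The next lemma shows that most group elements acquire small width after a bounded
change of $v$.

\begin{lemma}\label{recurrence}
Let $\eta,\theta>0$. There is a number $d_0$ such that, for large $n$, all but at
most $\theta n$ residues $u\in\Z/n\Z$ have the following property: there is a
positive integer $d\le d_0$, prime to $\ell$, with $\|d\mu^ju/n\|<\eta$ for all
$j$.
\end{lemma}

\begin{proof}
Let $L=\{\xi\in\Z^m\mid\sum\xi_j\mu^j=0\mbox{ in }\Z_\ell\}$. Since $\Z^m/L$ is
torsion-free, the annihilator $\T\subseteq(\R/\Z)^m$ of $L$ is a connected torus.
It contains the points $(\mu^ju/n)_j$. If $\xi\notin L$, then
$\sum\xi_j\mu^j\not\equiv0\bmod n$ for large $n$, so the character $\xi$ sums to
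zero over these points. By Weyl's criterion they become equidistributed in $\T$.

By Kronecker's theorem, for almost every $z\in\T$ the positive multiples of
$\ell z$ are dense in $\T$. For such $z$ there is a positive $d\equiv1\bmod\ell$
with $\|dz_j\|<\eta$ for all $j$. The points $z$ admitting such a $d\le d_0$ form
an open set, whose measure exceeds $1-\theta$ if $d_0$ is large. The lemma follows
from equidistribution.
\end{proof}

\begin{lemma}\label{pairing}
Let $c,c'\ge1$ and $\eps>0$. There are $\eps_1,\eta_1,\theta>0$ such that the
following holds for large $n$. Suppose that $P\subseteq\Lambda^c$ and
$Q\subseteq\Lambda^{c'}$ have dimension at least $\eps n$, and that
$w_v(P),w_v(Q)\le\eta_1$. Then for at least $2\theta n$ residues $u$ there is a
$c\times c'$ matrix $E$, with a single non-zero entry lying in
$a^u\langle b\rangle$, such that the form $\langle XE,Y\rangle$ on $P\times Q$ has
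rank at least $\eps_1n$.
\end{lemma}

\begin{proof}
Applying the automorphism $a\mapsto a^v$, $b\mapsto b$, we may assume that $v=1$.
Put $\beta=\eps/(2m\max(c,c'))$, choose an integer $s\ge8$ with
$9m/s\le\beta^2/4$, and set
$$
\eta_1=\eps/(2s),\qquad \theta=\beta^2/8,\qquad \eps_1=\beta^2/(2s^2).
$$
For $n\ge s$, split $\Z/n\Z$ into intervals $I_1,\ldots,I_s$ of at most $2n/s$
elements, each with its natural linear order.

By Lemma \ref{width} d), $\sum_x\dim P_{I_x}\ge\eps n/2$. Hence there is an index
$(i,j)$ such that the images $P_x$ of the spaces $P_{I_x}$ under
$X\mapsto X_{i,j}$ satisfy $\sum_x\dim P_x\ge\beta n$. In the same way we find an
index $(i',j')$ and spaces $Q_y$ for $Q$. Let $\sA$ be the set of {\it first}
points of the supports of non-zero functions in $P_1,\ldots,P_s$. Let $\sB$ be the
set of {\it last} points of the supports of non-zero functions in
$Q_1,\ldots,Q_s$. By Gaussian elimination, $|\sA|,|\sB|\ge\beta n$.

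The number of $t\in\sA$ with $t+\mu^ju\in\sB$ is at most $n$, and its average over
$u$ is at least $\beta^2n$. So it is at least $\beta^2n/2$ for at least
$\beta^2n/2$ residues $u$. We keep only those which satisfy
\begin{equation}\label{separated}
\|(\mu^l-\mu^j)u/n\|>4/s\quad\mbox{for all }l\not\equiv j\bmod m .
\end{equation}
As the differences $\mu^l-\mu^j$ are units, we lose at most
$m(8n/s+1)\le\beta^2n/4$ residues. At least $2\theta n$ remain.

Fix one of them. There are $x,y$ such that the set
$$
\sA'=\{t\in\sA\cap I_x\mid t+\mu^ju\in\sB\cap I_y\}
$$
has at least $\eps_1n$ elements. Let $E$ have the entry $a^ub^{j'-j}$ in place
$(i,i')$. For $X\in P_{I_x}$ and $Y\in Q_{I_y}$,
$$
\langle XE,Y\rangle=\sum_l\sum_tX_{i,l}(t)\,Y_{i',\,l+j'-j}(t+\mu^lu).
$$
The interval $I_y-I_x$ has fewer than $4n/s$ elements and contains $\mu^ju$. By
\eqref{separated} it contains no other $\mu^lu$, so only $l=j$ contributes.

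For $t\in\sA'$ choose $X^t\in P_{I_x}$ such that the support of $X^t_{i,j}$ begins
at $t$, and $Y^t\in Q_{I_y}$ such that the support of $Y^t_{i',j'}$ ends at
$t+\mu^ju$. The intervals $I_x$ and $I_y-\mu^ju$ have at most $n/4$ elements, so
their orders agree on their intersection. Therefore
$\langle X^tE,Y^{t'}\rangle$ is zero for $t>t'$ and non-zero for $t=t'$. This
triangular matrix has rank $|\sA'|$.
\end{proof}

We now raise the rank step by step. The criterion for an increase is a standard
one for spaces of matrices, see for instance [B-J-P].

\begin{proposition}\label{general}
Let $\psi\in\{1,f\}$, let $c,c'\ge1$ and let $\eps,\eta>0$. There is $\eta_0>0$
such that the following holds for large $n$. If $P\subseteq\Lambda^c$ satisfies
$w_{v_0}(P)\le\eta_0$ for some unit $v_0$, then there are a unit $v$ and a
$c\times c'$ matrix $M$ over $\Lambda$ such that the map $T:X\mapsto XM\psi$
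satisfies
\begin{enumerate}
\item[i)] $w_v(P)\le\eta$ and $w_v(T)\le\eta$;
\item[ii)] $\dim TP\ge\min(\dim P,\ c'\dim\Lambda\psi)-\eps n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\eps_1,\eta_1,\theta$ from Lemma \ref{pairing}; they do not depend on
$\eta$. We prove by induction on $i$, for all $\eta>0$, the weaker statement in
which ii) is replaced by ``ii) holds, or $\dim TP\ge i\eps_1n$''. For
$i>cm/\eps_1$ this is the proposition. For $i=0$ take $M=0$ and $\eta_0=\eta$.

To pass from $i$ to $i+1$, let $d_0$ be given by Lemma \ref{recurrence} for
$\eta/(4m)$ and $\theta$. Apply the induction hypothesis with
$\eta'=\min(\eta/(2d_0),\eta_1/2)$ in place of $\eta$. This determines $\eta_0$,
and for given $P$ it provides $v,M,T$. If ii) holds we are done, so assume that it
fails.

Let $\Psi$ be right multiplication by $\psi$ on $\Lambda^{c'}$, let $\Psi^*$ be
its transpose, and put
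$$
P_0=P\cap\ker T,\qquad Q=\Psi^*\big((TP)^\perp\big).
$$
Since $TP\subseteq\im\Psi$, we have $\ker\Psi^*\subseteq(TP)^\perp$, and so
$\dim Q=c'\dim\Lambda\psi-\dim TP$. As ii) fails, both $P_0$ and $Q$ have
dimension greater than $\eps n$. The maps $\Psi$ and $\Psi^*$ commute with all
$\pi_I$, so Lemma \ref{width} gives $w_v(P_0),w_v(Q)\le2\eta'\le\eta_1$.

Among the residues $u$ provided by Lemma \ref{pairing} for $P_0$ and $Q$, there is
one such that $vu$ is not exceptional in Lemma \ref{recurrence}. Let $E$ and $d$
be the corresponding matrix and integer, and put $T_1X=XE\psi$. We have
$\langle T_1X,Y\rangle=\langle XE,\Psi^*Y\rangle$. Hence the map
$P_0\to\Lambda^{c'}/TP$ induced by $T_1$ has rank $\rho\ge\eps_1n$.

In suitable bases, $T|_P$ is an identity block bordered by zeros, and $T_1|_P$ has
an invertible $\rho\times\rho$ submatrix in the complementary block. So a minor of
$(T+yT_1)|_P$ of size $\dim TP+\rho$ has a non-zero coefficient at $y^\rho$. Choose
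$y\in K$ at which this minor does not vanish. Then
$\dim(T+yT_1)P\ge(i+1)\eps_1n$. Finally, by Lemma \ref{width},
$$
w_{dv}(P)\le d_0\eta'\le\eta,\qquad
w_{dv}(T+yT_1)\le d_0\eta'+2m\cdot\frac{\eta}{4m}\le\eta .
$$
Thus $dv$ and $M+yE$ have the required properties.
\end{proof}

For a coordinate subspace $P=K^S$, the next inequality follows from the averaging
over information sets used in [B-M] and [F-L]. We need it for all subspaces of
small width.

\begin{corollary}\label{balanced}
For $\eps>0$ there is $\eta>0$ such that, for large $n$, every subspace
$P\subseteq\Lambda$ with $w_v(P)\le\eta$ for some $v$ satisfies
$$
\dim(P\cap J)\le\frac{\dim P}{N}\,\dim J+\eps n
$$
for all right ideals $J$ of $\Lambda$.
\end{corollary}

\begin{proof}
We may assume that $P\ne0$. Fix an integer $c\ge2m/\eps$ and put
$c'=\lceil c\dim P/N\rceil$. There are only $c$ possible values of $c'$. So if
$\eta$ is small, Proposition \ref{general} applies to $P^{\oplus c}$ with
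$\psi=1$. It gives a $c\times c'$ matrix $M$ whose kernel on $P^{\oplus c}$ has
dimension at most $\eps n/2$. Since $M$ maps $(P\cap J)^{\oplus c}$ into
$J^{\oplus c'}$,
$$
c\dim(P\cap J)\le c'\dim J+\eps n/2 .
$$
Divide by $c$ and use $(\dim J)/c\le N/c\le\eps n/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tool}]
Let $\eta$ be given by Corollary \ref{balanced} for $\eps/3$. Apply Proposition
\ref{general} to $P=K^S$, with $c=c'=1$, $\psi=f$ and the parameters $\eps/3$ and
$\eta/2$. Put $H=Mf$. The image $P_1$ and the kernel $P_0$ of $X\mapsto XH$ on
$K^S$ have width at most $\eta$, and
$$
\dim P_1\le\min(\sigma,h/m)N,\qquad \dim P_0\le(\sigma-h/m)^+N+\eps n/3 .
$$
The left side of \eqref{tooleq} is at most $\dim(P_1\cap J)+\dim(P_0\cap J')$.
Applying Corollary \ref{balanced} to both terms proves the theorem.
\end{proof}

\section{Varieties of Words with Small Support}

The primitive $n$-th roots of unity in $K$ fall into orbits
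$O=\{\zeta^{\mu^i}\mid i\in\Z/m\Z\}$ of size $m$. For
$X=\sum_jx_j(a)b^j\in\Lambda$ put
\begin{equation}\label{blocks}
X_O=\big(x_{j-i}(\zeta^{\mu^i})\big)_{i,j\in\Z/m\Z}\in M_m(K).
\end{equation}
The map $X\mapsto X_O$ is a homomorphism of algebras. The matrix $b_O$ has minimal
polynomial $x^m-1$, so $f_O$ has rank $h$.

Let $V$ be the two-sided ideal of those $X$ for which every $x_j$ vanishes at all
non-primitive $n$-th roots of unity. It is a direct factor of $\Lambda$, and
\eqref{blocks} gives an isomorphism $V\cong\bigoplus_OM_m(K)$. It is spanned by
$V_0=V\cap\F_q[G]$. By Wedderburn's theorems, $V_0$ is a product of algebras of
$m\times m$ matrices over finite fields. Choose an idempotent $\omega\in V_0$ of
rank $h$ in every factor, and put
$$
\sH=V\omega,\qquad \sH_0=V_0\,\omega .
$$
As a left $V$-module, $\sH$ is isomorphic to $\bigoplus_OM_{m\times h}(K)$. We
regard it as an affine space whose set of $\F_q$-points is $\sH_0$.

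The {\it degree} of an affine algebraic set over $K$ is the sum of the degrees of
its irreducible components. We use three standard facts; see [H] or
[K-P-S, Sec.~1.2.1] for the first two and [L-R] for the third.
\begin{enumerate}
\item[(D1)] $\deg(Z\cap Z')\le\deg Z\cdot\deg Z'$.
\item[(D2)] The closure of the image of $Z$ under a linear map has degree at most
$\deg Z$.
\item[(D3)] $Z$ has at most $\deg Z\cdot q^{\dim Z}$ points with coordinates in
$\F_q$, whether or not it is defined over $\F_q$.
\end{enumerate}

The {\it type} of $X\in V$ is the family $(\rank X_O)_O$. Fix a non-zero type
$r=(r_O)_O$ and put
$$
D=m\sum_Or_O,\qquad W=\{X\in V\mid\rank X_O\le r_O\mbox{ for all }O\}.
$$
Then $W$ is a product of determinantal varieties. It is irreducible of dimension
at most $2D$. At a point $X$ of type $r$ its tangent space is $VX+XV$, and
$\dim XV=D$. Moreover,
\begin{equation}\label{degW}
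\deg W\le2^{2D}.
\end{equation}
Indeed, $W$ is the image of an affine space under the quadratic map given by
matrix products $X_O=A_OB_O$. A general linear section of $W$ of dimension zero
has $\deg W$ points. Its preimage is defined by at most $2D$ quadratic equations,
so it has at most $2^{2D}$ components by (D1). Each component maps to a single
point, and \eqref{degW} follows.

\begin{definition}
An irreducible closed subset $Z\subseteq W$ is {\it admissible} if its open subset
$Z^\circ$ of elements of type $r$ is non-empty. For such $Z$, let $S(Z)$ be the
smallest set $S\subseteq G$ with $Z\subseteq K^S$, and put
$\sigma(Z)=|S(Z)|/N$. Let $Y(Z)$ be the Zariski closure of
$$
\{H\in\sH\mid XH=0\mbox{ for some }X\in Z^\circ\},
$$
and let $\kappa(Z)$ be the codimension of $Y(Z)$ in $\sH$.
\end{definition}

\begin{lemma}\label{incidence}
If $Z$ is admissible, then $Y(Z)$ is irreducible and
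$$
\kappa(Z)\ge hD/m-\dim Z,\qquad \deg Y(Z)\le2^D\deg Z .
$$
\end{lemma}

\begin{proof}
The set $\sI=\{(X,H)\in Z^\circ\times\sH\mid XH=0\}$ is a vector bundle over
$Z^\circ$, whose fibres have codimension $h\sum r_O=hD/m$ in $\sH$. So $\sI$ is
irreducible, of dimension $\dim Z+\dim\sH-hD/m$. Its image is dense in $Y(Z)$,
which gives the first two statements.

Choose a point of $Z^\circ$, and in each block $O$ choose $r_O$ rows that are
independent at this point. Over the open subset of $Z$ where they stay independent,
$\sI$ is defined by the $hD/m$ bilinear equations coming from these rows. Thus the
closure of $\sI$ is a component of the zero set of these equations in
$Z\times\sH$. Now apply (D1) and (D2).
\end{proof}

Lemma \ref{incidence} says that $Z$ is large if $\kappa(Z)$ is small. The
following inequality goes in the opposite direction, and it is the core of the
argument.

\begin{proposition}\label{dimension}
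Let $\eps>0$ and let $n$ be sufficiently large. For every non-zero type $r$ and
every admissible $Z$, with $\sigma=\sigma(Z)$,
$$
\dim Z\le\big(\min(\sigma,h/m)+m(\sigma-h/m)^+\big)D+m\,\kappa(Z)+\eps n .
$$
\end{proposition}

\begin{proof}
Put $S=S(Z)$. Let $J'$ be the sum of the blocks of $V$ with $r_O>0$. Then
$Z\subseteq K^S\cap J'$ and $\dim J'\le mD$. The right ideals $XV$, for $X$ of type
$r$, correspond to the column spaces of the $X_O$. They are thus parametrized by a
product of Grassmannians.

Let $\sU$ be the set of $H\in\sH$ which satisfy \eqref{tooleq} for this $J'$ and
all these ideals $J$. The pairs $(H,J)$ violating \eqref{tooleq} form a closed set
and Grassmannians are complete, so $\sU$ is open. It is also non-empty. Indeed, the
element $H_1\in\Lambda f$ given by Theorem \ref{tool} has rank at most $h$ in each
block, so $H_1y\in\sH$ for some unit $y$ of $V$. For $X\in V$ we have $XH_1y\in J$
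if and only if $XH_1\in J$. Hence $H_1y\in\sU$.

Use matrix entries as coordinates on $\sH$. Choose $\dim Y(Z)$ of them that are
algebraically independent on $Y(Z)$, and let ${\rm pr}$ be the projection onto
these. Then ${\rm pr}$ is dominant on $Y(Z)$, and ${\rm pr}(\sU)$ is open and
non-empty. So there are $X\in Z^\circ$, $H\in\sH$ and $H^*\in\sU$ with
$$
XH=0\qquad\mbox{and}\qquad{\rm pr}(H)={\rm pr}(H^*).
$$
The element $H-H^*$ has at most $\kappa(Z)$ non-zero entries. Therefore the map
$X'\mapsto X'(H-H^*)$ on $V$ has rank at most $m\kappa(Z)$.

Let $\Theta$ be the Zariski tangent space of $Z$ at $X$. Then
$\dim\Theta\ge\dim Z$ and
$$
\Theta\subseteq K^S\cap J'\cap(VX+XV).
$$
Since $XH=0$, we get $\Theta H\subseteq XV$. Hence $X'H^*\in XV$ for all $X'$ in a
subspace of $\Theta$ of codimension at most $m\kappa(Z)$. Inequality
\eqref{tooleq} for $H^*$ and $J=XV$ bounds the dimension of this subspace, and the
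proposition follows.
\end{proof}

\section{Transitive Codes with Small Defect}

We now prove Theorems \ref{main} and \ref{uniform}. As in [B-M], the code is a
random left ideal. Choose $H\in\sH_0$ uniformly at random and put
$$
C(H)=\{X\in V_0\mid XH=0\}\subseteq\F_q[G].
$$
Left multiplication by $G$ preserves $C(H)$, so this code is transitive. Its length
is $N$, and
\begin{equation}\label{rate}
R(C(H))\ge\frac{\dim V_0-\dim\sH_0}{N}=\frac km\Big(1-\frac1\ell\Big).
\end{equation}
The number $\delta$ of Theorem \ref{main} is
$$
\delta=h/m-\gamma,\qquad\mbox{where}\quad\gamma=(m+1)\log_q(16m^2).
$$
If $\delta\le0$, the condition on the distance is empty. So assume that
$\delta>0$.

Let $\eps>0$ and let $n$ be as large as Proposition \ref{dimension} requires. Fix
a non-zero type $r$, and define the integers
\begin{equation}\label{kappa}
\kappa_0=\Big\lfloor\frac{\gamma D-\eps n}{m+1}\Big\rfloor,\qquad
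z_0=\frac{hD}m-\kappa_0\ \ge0 .
\end{equation}
For admissible $Z$, let $p(Z)$ be the probability that $C(H)$ contains an element
of $Z^\circ$ of weight at most $\delta N$. Put $F(i)=(mD)^i/i!$ for $i>0$, and
$F(i)=1$ for $i\le0$. The function $F$ is non-decreasing for $i\le mD$, in
particular for $i\le2D$.

We estimate $p(Z)$ by cutting $Z$ with one coordinate hyperplane at a time. This
combines the use of B\'ezout's inequality in [H] with an averaging step like the
one applied to linear spaces in [K-R-S-W].

\begin{lemma}\label{cutting}
Every admissible $Z$ satisfies
$$
p(Z)\le2^Dq^{-\kappa_0}\,F(\dim Z-z_0)\,\deg Z .
$$
\end{lemma}

\begin{proof}
We use induction on $\dim Z$. If $\kappa(Z)\ge\kappa_0$, then by (D3) and Lemma
\ref{incidence}, the probability that $H\in Y(Z)$ is at most
$2^Dq^{-\kappa_0}\deg Z$. This suffices.

Now let $\kappa(Z)<\kappa_0$. By Lemma \ref{incidence}, the integer $i=\dim Z-z_0$
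is positive; in particular this case does not occur in dimension zero. Write
$\sigma=\sigma(Z)$. Since $\delta\le h/m$, we have
$$
\min(\sigma,h/m)+m(\sigma-h/m)^+\le\delta+m(\sigma-\delta)^+ .
$$
So Proposition \ref{dimension} and \eqref{kappa} give
$$
\dim Z\le\delta D+m(\sigma-\delta)^+D+m\kappa_0+\eps n\le z_0+m(\sigma-\delta)^+D .
$$
It follows that $\sigma-\delta\ge i/(mD)$. Thus an element of $Z^\circ$ of weight
at most $\delta N$ has coefficient zero at no fewer than $iN/(mD)$ elements
$g\in S(Z)$.

For $g\in S(Z)$, let $Z_g$ be the subset of $Z$ on which the coefficient of $g$
vanishes. Its components have dimension $\dim Z-1$, and $\deg Z_g\le\deg Z$ by
(D1). Letting $Z'$ run over the admissible components of $Z_g$, we obtain
$$
\frac{iN}{mD}\,p(Z)\le\sum_{g\in S(Z)}\ \sum_{Z'}p(Z')
\le N\cdot2^Dq^{-\kappa_0}F(i-1)\deg Z .
$$
As $(mD/i)F(i-1)=F(i)$, the lemma follows.
\end{proof}

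\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{cutting} to $Z=W$. We have $F(2D)\le(em/2)^{2D}$, and
$q^{-\kappa_0}\le q^{1+\eps n}(16m^2)^{-D}$ by \eqref{kappa}. With \eqref{degW}
this yields
\begin{equation}\label{pW}
p(W)\le(2e^2m^2)^Dq^{-\kappa_0}\le q^{1+\eps n}\,(e^2/8)^D .
\end{equation}
Note that $e^2<8$.

It remains to sum over the types of non-zero elements of $V_0$. Here we use that
$n$ is a power of a fixed prime, a choice that goes back to Kasami [K]. Since $q$
is not a root of unity, it generates topologically an open subgroup of
$\Z_\ell^\times$, of index $\iota$ say. So the map $\zeta\mapsto\zeta^q$ has at
most $\iota$ orbits on the primitive $n$-th roots of unity, each with at least
$n/(2\iota)$ elements. For $X\in V_0$, the rank of the matrix \eqref{blocks} does
not change when $\zeta$ is replaced by $\zeta^q$. Hence at most $(m+1)^\iota$
non-zero types occur in $V_0$, and each of them has $D\ge n/(2\iota)$. By
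\eqref{pW},
$$
\Pr\big[\delta(C(H))\le\delta\big]\le(m+1)^\iota\,q^{1+\eps n}\,(e^2/8)^{n/(2\iota)} .
$$
The number $\iota$ does not depend on $n$. Choose $\eps>0$ with
$q^\eps<(8/e^2)^{1/(2\iota)}$. Then the right side tends to zero as $n\to\infty$.

For each prime $\ell\equiv1\bmod m$ not dividing $q$, we have now found arbitrarily
long codes that satisfy a), \eqref{rate} and $\delta(C)>\delta$. There are
infinitely many such primes. Taking one code for each of them gives the required
sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Given $\delta$ and $m$, put $k=\lfloor m(1-\delta-\gamma)\rfloor$, with $\gamma$ as
above. Then $k<m$ and $k/m>1-\delta-\gamma-1/m$. If $k\le0$ there is nothing to
prove. Otherwise $1-k/m-\gamma\ge\delta$, and Theorem \ref{main} gives
$\atr(\delta)\ge k/m$. For the second statement take
$m=\lceil\sqrt{\ln q/\ln\ln q}\,\rceil$. Then both $1/m$ and $\gamma$ are
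$(1+o(1))\sqrt{\ln\ln q/\ln q}$.
\end{proof}

\begin{remark}
The construction of [St] cannot give these results from tamely ramified towers. A
tame Galois extension of function fields whose top field has genus $g\ge2$ has
degree at most $84(g-1)$, by the Hurwitz genus formula. An orbit of $N$ rational
places therefore has $g/N>1/84$. So the usual estimate $R+\delta\ge1-(g-1)/N$ leaves
a defect of at least $1/84$, however large $q$ is.
\end{remark}

\begin{remark}
The constant in Theorem \ref{main} depends on the denominator $m$ mainly through
the term $m\kappa(Z)$ in Proposition \ref{dimension}: changing one entry of $H$
changes $m$ parity checks. This is why the uniform bound in Theorem \ref{uniform}
has a square root.
\end{remark}

\section{Conclusion}

Over every finite field $\F_q$, prime fields included, there are arbitrarily long
transitive linear codes, in fact metacyclic group codes, with defect
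\begin{enumerate}
\item[-] at most $2(m+1)\log_q(4m)$ at the rate $k/m$ (Theorem \ref{main});
\item[-] at most $(2+o(1))\sqrt{\ln\ln q/\ln q}$ at all rates (Theorem
\ref{uniform}).
\end{enumerate}
In particular, $\atr(\delta)\to1-\delta$ along all prime powers $q$. We have not
proved that the defect is $O(1/\log q)$ with a constant independent of the rate.
The stronger statement that transitive codes attain the Gilbert-Varshamov bound
over every finite field is also left open.

\end{document}
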